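\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\J#1#2#3{\left\{#1,#2,#3\right\}}
\def\ce{\mathbb C}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\Aut{\operatorname{Aut}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\id{\operatorname{id}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\setsep}{;\,}

\numberwithin{equation}{section}

\title[Recovering a JB$^*$-triple from an abstract group]{Recovering a JB$^*$-triple from the abstract automorphism group of its unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every bounded symmetric domain in a complex Banach space can be recovered from its group of biholomorphic automorphisms, regarded as an abstract group. If $E$ and $F$ are arbitrary JB$^*$-triples, then each isomorphism between the automorphism groups of their open unit balls is implemented by a real-linear triple isomorphism followed by a M\"obius transformation. In particular, it is automatically continuous. We also show that a map between the balls which respects the point symmetries is real analytic as soon as it is surjective or $E$ has a complete tripotent. As a consequence, the tripotents and the order type relations $\le$, $\le_h$, $\le_n$, $\le_2$ are invariants of the abstract group.
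\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a complex Banach space with a continuous triple product $\J\cdot\cdot\cdot$, linear and symmetric in the first and third variables and conjugate linear in the middle one. Write $L(a,b)x=\J abx$. The space $E$ is called a \emph{JB$^*$-triple} if for all $a,b,x,y\in E$
\begin{enumerate}[$(a)$]
\item $[L(x,y),L(a,b)]=L(\J xya,b)-L(a,\J yxb)$;
\item $L(a,a)$ is hermitian and its spectrum is contained in $[0,\infty)$;
\item $\norm{\J aaa}=\norm a^3$.
\end{enumerate}
Examples include all C$^*$-algebras, all JB$^*$-algebras and all complex Hilbert spaces.

The open unit ball $D_E$ of a JB$^*$-triple is a bounded symmetric domain. By Kaup's Riemann mapping theorem \cite{Kaup}, every bounded symmetric domain in a Banach space is biholomorphic to such a ball, and the triple is unique up to isomorphism. Thus the triple product, the norm and the holomorphic structure carry the same information. It is natural to ask how much of this information survives in structures with no linear or topological ingredient.

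Hamhalter, Kalenda and Peralta \cite{HKP} studied one family of such structures, formed by order type relations on tripotents. The central one is
$$u\le_h e\iff u=\J eue.$$
They showed that in JBW$^*$-triples these relations reflect finiteness, types and determinants. A general JB$^*$-triple, however, may have no nonzero tripotent, and then the relations say nothing. Our starting point is that $\le_h$ is a commutation relation in the group $\Aut(D_E)$ of biholomorphic automorphisms of $D_E$ (Proposition~\ref{P:leh}). This group is available in every JB$^*$-triple, so we ask what its multiplication table knows about $E$. It turns out to know everything, except for a complex conjugation on a direct summand.

\begin{thm}\label{T:intro}
Let $E$ and $F$ be JB$^*$-triples and let $\Phi:\Aut(D_E)\to\Aut(D_F)$ be an isomorphism of abstract groups. Then there are $g\in\Aut(D_F)$ and a surjective real-linear isometry $T:E\to F$ preserving the triple product such that
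$$\Phi(h)=(gT)\,h\,(gT)^{-1},\qquad h\in\Aut(D_E).$$
Moreover, $E$ is the direct sum of two orthogonal ideals, $T$ being linear on one of them and conjugate linear on the other one, and $\Phi$ is an isomorphism of Banach--Lie groups.
\end{thm}

There is no assumption on separability, duality, rank or the ideal structure, and commutative and exceptional triples are included. The same conclusion holds for the identity component of $\Aut(D_E)$ and for the full isometry group of the Carath\'eodory distance (Theorem~\ref{T:groups} and Lemma~\ref{L:isometries}).

In finite dimensions, Theorem~\ref{T:intro} belongs to the theory of abstract homomorphisms of semisimple groups, due to Cartan \cite{Cartan}, van der Waerden \cite{vdW}, Freudenthal \cite{Freudenthal} and Borel and Tits \cite{BT}. That theory relies on compactness or on algebraic groups, neither of which is available here. In infinite dimensions, the closest results we know concern other groups. Dye \cite{Dye} treated unitary groups of von Neumann factors. Versions for unitary and general linear groups of certain classes of C$^*$-algebras appear in \cite{ABG,GS,CR,FR}; there, traces may produce discontinuous automorphisms \cite{CR}. Duchesne \cite{Duchesne} proved automatic continuity for the isometry group of the separable infinite-dimensional real hyperbolic space. We are not aware of an earlier result of this kind for general bounded symmetric domains.

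The proof has two parts. One shows that $\Phi$ maps point symmetries to point symmetries. It uses a commutator argument of the kind going back to von Neumann and Wigner \cite{vNW} and Mautner \cite{Mautner}. The other shows that a surjection between two domains which respects the point symmetries is automatically continuous, and even linear after normalization. Following van der Waerden's idea, we detect small elements by an algebraic condition. This part is of independent interest. For the real Euclidean ball, maps of this type were described by Moln\'ar and Virosztek \cite{MV} and by Frenkel \cite{Frenkel}. In both parts all the special elements we need are constructed in singly generated subtriples. This is why no classification of JB$^*$-triples is required.

The rest of this section fixes notation and lists the known facts we use. Section~\ref{sec:aux} contains auxiliary results. Maps respecting the symmetries are treated in Section~\ref{sec:hom} and group isomorphisms in Section~\ref{sec:groups}. Section~\ref{sec:cons} gives consequences, including those for the relations from \cite{HKP}. The last section contains an overview and open problems.

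\subsection{Ideals, tripotents and singly generated subtriples}

The facts in this subsection may be found in \cite{Kaup,CabRod,Chu}. Let $E$ be a JB$^*$-triple. Its bidual is a JB$^*$-triple containing $E$ as a subtriple. By $\overline E$ we denote $E$ with the conjugate scalar multiplication.

Elements $a,b\in E$ are \emph{orthogonal} if $L(a,b)=0$. This relation is symmetric and it is equivalent to $\J aab=0$ (see \cite[Lemma 1]{BFGMP}). An \emph{ideal} is a closed complex subspace $I$ with $\J EEI+\J EIE\subset I$. The quotient $E/I$ is again a JB$^*$-triple.

A \emph{tripotent} is an element $e$ with $\J eee=e$. It induces the Peirce decomposition $E=E_2(e)\oplus E_1(e)\oplus E_0(e)$, where $L(e,e)$ equals $\frac j2$ on $E_j(e)$. The map $x\mapsto\J exe$ is a conjugate linear involution on $E_2(e)$ and it vanishes on $E_1(e)\oplus E_0(e)$. The tripotent is \emph{complete} if $E_0(e)=\{0\}$. All JBW$^*$-triples and all unital JB$^*$-algebras have complete tripotents.

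For $x\ne0$ let $E_x$ be the closed complex subtriple generated by $x$. There is a set $\Omega_x\subset(0,\norm x]$ containing $\norm x$, with $\Omega_x\cup\{0\}$ compact, such that $E_x$ is isometrically isomorphic to $C_0(\Omega_x)$ with the product $\J abc=a\overline bc$. The element $x$ corresponds to the function $\lambda\mapsto\lambda$. We always make this identification. It shows that each $x$ is the cube $\J yyy$ of some $y\in E_x$. It also defines $\tanh x\in E_x$, which is a norm limit of odd real polynomials in $x$.

We will use the operators
$$\delta(a,b)=L(a,b)-L(b,a),\qquad a,b\in E.$$
By axiom $(a)$ they are triple derivations. They satisfy
\begin{equation}\label{eq:L from delta}
\delta(ia,a)=2iL(a,a),\qquad 2L(a,b)=\delta(a,b)-i\delta(ia,b).
\end{equation}

\subsection{The automorphism group of the unit ball}\label{subsec:aut}

Put $D=D_E$. We use the following results of Vigu\'e, Upmeier and Kaup (see \cite{Vigue,Upmeier,Kaup,Chu}).

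\begin{enumerate}[$(A1)$]
\item $\Aut(D)$ is a real Banach--Lie group acting analytically on $D$. Its Lie algebra consists of the complete holomorphic vector fields on $D$ and is the topological direct sum $\mathfrak k\oplus\mathfrak p$. Here $\mathfrak k$ is the space of bounded complex-linear triple derivations and
$$\mathfrak p=\{\xi_x\setsep x\in E\},\qquad \xi_x(z)=x-\J zxz.$$
\item With the sign convention for which $\Ad(\exp X)=e^{\ad X}$, the bracket on $\mathfrak k$ is the commutator, and
$$[d,\xi_x]=\xi_{dx},\qquad[\xi_x,\xi_y]=2\delta(x,y),\qquad d\in\mathfrak k,\ x,y\in E.$$
\item The stabilizer of $0$ consists of the restrictions of the complex-linear triple automorphisms of $E$. These are isometries.
\item The \emph{M\"obius transformation} $g_x=\exp\xi_x$ satisfies $g_x(0)=\tanh x$. The map $\tanh:E\to D$ is a bijection, real analytic together with its inverse.
\item The Carath\'eodory distance $c$ on $D$ is invariant under $\Aut(D)$, and $c(0,\tanh x)=\norm x$.
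\end{enumerate}

Note that $g_{nx}=g_x^n$ and that $x\mapsto g_x$ is one-to-one. The identity component $\Aut_0(D)$ is generated by $\exp(\mathfrak k\oplus\mathfrak p)$. It contains all the $g_x$ and all the multiplications by complex units. We do not distinguish a linear isometry from its restriction to $D$.

\section{Auxiliary results}\label{sec:aux}

In this section we collect the tools for the main proofs. The first two subsections consist of variants of standard facts, stated in the form we need. The third one contains the two constructions on which the paper rests.

\subsection{Real isomorphisms}

A \emph{real homomorphism} is a bounded real-linear map between JB$^*$-triples which preserves the triple product. A bijective one is a \emph{real isomorphism}.

Let $\mathcal C(E)$ be the set of all bounded real-linear operators on $E$ which commute with every $\delta(a,b)$. The following lemma says that this is the centroid of $E$ (cf. \cite{DT}).

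\begin{lemma}\label{L:centroid}
Let $E$ be a JB$^*$-triple.
\begin{enumerate}[$(a)$]
\item A closed real subspace invariant under every $\delta(a,b)$ is a complex subspace invariant under every $L(a,b)$.
\item Each $S\in\mathcal C(E)$ is complex linear and commutes with every $L(a,b)$.
\item Any two elements of $\mathcal C(E)$ commute.
\item If $S\in\mathcal C(E)$ and $S^2=\id$, then $\ker(S-\id)$ and $\ker(S+\id)$ are orthogonal ideals.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x\ne0$, let $a_n\in E_x$ be the function $\min\{1,n\lambda\}$ and put $L_n=L(a_n,a_n)$. Then $L_nx\to x$ and $L_n^2x\to x$.

$(a)$ We have $\frac12\delta(ia_n,a_n)x=iL_nx\to ix$, so the subspace is complex. The rest follows from \eqref{eq:L from delta}.

$(b)$ The operator $S$ commutes with $iL_n$, hence with $L_n^2$. Thus $L_n^2Sx\to Sx$. Since $L_n$ is hermitian with non-negative spectrum, its numerical range lies in $[0,\infty)$, and so $\norm y\le\norm{(\id+L_n)y}$ for $y\in E$. Taking $y=(\id-L_n)Sx$ we get $L_nSx\to Sx$. Therefore
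$$S(ix)=\lim S(iL_nx)=\lim iL_nSx=iSx.$$
The second assertion follows from \eqref{eq:L from delta}.

$(c)$ By $(b)$ we have $S_1S_2\J yyy=\J{S_1y}y{S_2y}=S_2S_1\J yyy$, and every element is a cube.

$(d)$ Denote the two kernels by $E_+$ and $E_-$. They are invariant under every $L(a,b)$. For $x\in E_+$ and $y\in E_-$ the element $L(x,x)y=L(y,x)x$ belongs to $E_+\cap E_-=\{0\}$. So $E_+$ and $E_-$ are orthogonal. As their sum is $E$, they are ideals.
\end{proof}

The next lemma is close to Dang's description of real isometries \cite{Dang}.

\begin{lemma}\label{L:Lie to Jordan}
Let $E,F$ be JB$^*$-triples and let $T:E\to F$ be a bounded real-linear surjection such that
\begin{equation}\label{eq:Lie}
T\delta(x,y)=\delta(Tx,Ty)T,\qquad x,y\in E.
\end{equation}
Then $T$ is a real homomorphism and $\norm T\le1$. If $T$ is one-to-one, then it is an isometry and $E=E_+\oplus E_-$ for orthogonal ideals $E_\pm$ such that $T$ is linear on $E_+$ and conjugate linear on $E_-$.
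\end{lemma}

\begin{proof}
Assume first that $T$ is one-to-one. Define $j:E\to E$ by $jx=T^{-1}(iTx)$. By \eqref{eq:Lie} we have $j\in\mathcal C(E)$, and clearly $j^2=-\id$. By Lemma~\ref{L:centroid} the operator $j$ is complex linear and, applying $(d)$ to $-ij$, we get orthogonal ideals $E_\pm$ with $E=E_+\oplus E_-$ and $j=\pm i$ on $E_\pm$. This is the required decomposition.

Let $x\in E_\pm$ and $y,z\in E$. Then $\delta(ix,y)z\in E_\pm$, so $j\delta(jx,y)z=i\delta(ix,y)z$. By \eqref{eq:L from delta} and \eqref{eq:Lie},
$$2\J{Tx}{Ty}{Tz}=T\bigl(\delta(x,y)z-j\delta(jx,y)z\bigr)=2T\J xyz.$$
Hence $T$ is a real isomorphism.

In the general case, $I=\ker T$ is invariant under every $\delta(a,b)$. By Lemma~\ref{L:centroid}$(a)$ it is a complex subspace with $\J EEI\subset I$. For $x\in I$ and $a,b\in E$, \eqref{eq:Lie} gives $\J xab-\J axb\in I$, so $\J axb\in I$. Thus $I$ is an ideal and the first case applies to the induced map $E/I\to F$.

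Finally, iterating cubes we obtain $\norm{Tx}^{3^n}\le\norm T\norm x^{3^n}$ for all $n$, so $\norm T\le1$. If $T$ is one-to-one, the same holds for $T^{-1}$.
\end{proof}

Every real isomorphism $T:E\to F$ satisfies \eqref{eq:Lie}, so the lemma applies to it. It maps $D_E$ onto $D_F$ and carries $\xi_x$ to $\xi_{Tx}$. Hence
\begin{equation}\label{eq:TgT}
Tg_xT^{-1}=g_{Tx},\qquad x\in E.
\end{equation}

\begin{lemma}\label{L:Aut0}
If $T:E\to F$ is a real isomorphism, then $h\mapsto ThT^{-1}$ is an isomorphism of the Banach--Lie group $\Aut_0(D_E)$ onto $\Aut_0(D_F)$.
\end{lemma}

\begin{proof}
A derivation $d\in\mathfrak k$ leaves each ideal invariant, since each element of an ideal is the cube of an element of that ideal. In particular $d(E_\pm)\subset E_\pm$, so the derivation $TdT^{-1}$ is complex linear. Thus $T$ induces a bounded isomorphism of the Lie algebras which is compatible with the exponential maps.
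\end{proof}

\subsection{Symmetries and gyrations}

For $x,y\in E$ there is a unique $x\oplus y\in E$ such that $g_xg_y(0)=\tanh(x\oplus y)$. By $(A3)$,
\begin{equation}\label{eq:gyr}
g_xg_y=g_{x\oplus y}\,\gamma(x,y)
\end{equation}
for a complex-linear triple automorphism $\gamma(x,y)$. Following \cite{Ungar}, we call it a \emph{gyration}.

\begin{lemma}\label{L:gyr}
\begin{enumerate}[$(a)$]
\item For $x,y\in E$ we have $(-x)\oplus(x\oplus y)=y$,
$$c(\tanh x,\tanh y)=\norm{(-x)\oplus y}\quad\mbox{and}\quad\norm{x\oplus y}\le\norm x+\norm y.$$
\item The maps $(x,y)\mapsto x\oplus y\in E$ and $(x,y)\mapsto\gamma(x,y)\in B(E)$ are real analytic near $(0,0)$. With $\rho=\norm x+\norm y$ we have
$$x\oplus y=x+y+O(\rho^3),\qquad\gamma(x,y)=\id+\delta(x,y)+O(\rho^3).$$
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ This follows from $\tanh(x\oplus y)=g_x(\tanh y)$ and $(A5)$.

$(b)$ The map $(z,d)\mapsto g_z\exp d$ from $E\times\mathfrak k$ to $\Aut(D)$ is bianalytic near $(0,0)$. By $(A2)$ and the Campbell--Hausdorff formula,
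$$g_xg_y=\exp\bigl(\xi_{x+y}+\delta(x,y)+O(\rho^3)\bigr).$$
It remains to compare the components in $\mathfrak p$ and $\mathfrak k$.
\end{proof}

Let $\Aut_\er(D)$ be the set of all maps $g_xT$, where $x\in E$ and $T$ is a real automorphism of $E$. By \eqref{eq:TgT} and \eqref{eq:gyr} it is a group containing $\Aut(D)$. The stabilizer of $0$ in this group consists of the real automorphisms.

For $a\in D$ the \emph{symmetry} at $a$ is
$$s_a=h\circ(-\id)\circ h^{-1},\quad\mbox{where }h\in\Aut_\er(D),\ h(0)=a.$$
It does not depend on the choice of $h$ and it belongs to $\Aut_0(D)$.

\begin{lemma}\label{L:sym}
\begin{enumerate}[$(a)$]
\item The only fixed point of $s_a$ is $a$. For $h\in\Aut_\er(D)$ we have $hs_ah^{-1}=s_{h(a)}$. In particular, $h$ commutes with $s_a$ if and only if $h(a)=a$.
\item $s_{\tanh x}s_0=g_{2x}$ for $x\in E$. The product of two distinct symmetries has infinite order.
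\item For any $a,b\in D$ there is a unique $m\in D$ with $s_m(a)=b$.
\item If $h\in\Aut_\er(D)$ and $h^2=\id$, then $h$ has a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion $(a)$ is immediate from the definition.

$(b)$ By \eqref{eq:TgT}, $s_{\tanh x}s_0=g_xs_0g_{-x}s_0=g_{2x}$. Every product of two distinct symmetries is conjugate to such an element with $x\ne0$.

$(c)$ We may assume that $a=0$. By $(b)$, $s_{\tanh x}(0)=\tanh 2x$, so $(A4)$ applies.

$(d)$ Let $m$ be the point given by $(c)$ for $0$ and $h(0)$. Since $h$ interchanges these two points, so does $s_{h(m)}$. Hence $h(m)=m$.
\end{proof}

\subsection{Transformations associated to a single element}

The first construction shows that an element of large norm produces a gyration whose square has the eigenvalue $-1$.

\begin{lemma}\label{L:large}
Let $x\in E$ and $\norm x\ge2$. Then there are $a,b,y\in E$ such that $y\ne0$ and
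$$\gamma\bigl(x,\gamma(a,b)x\bigr)^2y=-y.$$
\end{lemma}

\begin{proof}
Let $a,b\in E_x=C_0(\Omega_x)$ and put $\alpha=\tanh a$, $\beta=\tanh b$. Solving the equation $\dot z=a-\overline az^2$ pointwise, we see that $g_a$ leaves $D\cap E_x$ invariant and acts there by $z\mapsto(z+\alpha)/(1+\overline\alpha z)$. Composing these maps we find that $\gamma(a,b)$ acts on $E_x$ as the multiplication by
\begin{equation}\label{eq:multiplier}
\frac{1+\alpha\overline\beta}{1+\overline\alpha\beta}.
\end{equation}

Put $r(\lambda)=\tanh^2\lambda$. For $\lambda\ge\frac32$ we have $r(\lambda)>\frac1{\sqrt2}$. So there is a continuous function $\varphi:[0,\infty)\to[0,\frac{3\pi}4]$ with $\varphi(0)=0$ and
$$\varphi(\lambda)=\frac\pi4+\arcsin\frac1{\sqrt2\,r(\lambda)}\quad\mbox{for }\lambda\ge\frac32.$$
For these $\lambda$ we have $r\sin\varphi=1+r\cos\varphi>0$, that is, $\arg(1+re^{i\varphi})=\frac\pi4$.

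Choose $a,b\in E_x$ such that $\beta=\sqrt{\sin(\varphi/2)}$ and $\alpha=ie^{i\varphi/2}\beta$. Then $1+\alpha\overline\beta=e^{i\varphi/2}\cos(\varphi/2)$, so $\gamma(a,b)x=e^{i\varphi}x$ by \eqref{eq:multiplier}. Using \eqref{eq:multiplier} again, we see that $\gamma(x,e^{i\varphi}x)$ acts on $E_x$ as the multiplication by
$$\frac{1+re^{-i\varphi}}{1+re^{i\varphi}}.$$
This function equals $-i$ for $\lambda\ge\frac32$. We may thus take $y(\lambda)=\max\{\lambda-\frac32,0\}$, which is nonzero at $\lambda=\norm x$.
\end{proof}

The second construction writes one nontrivial element as a commutator involving an arbitrarily high root of $g_x$.

\begin{lemma}\label{L:commutator}
Let $x\in E$ be nonzero. Then there are $v,v_1,v_2,\ldots\in\Aut_0(D)$ such that
\begin{enumerate}[$(i)$]
\item $v\ne\id$;
\item $v=g_{x/n}\,v_n\,g_{x/n}^{-1}\,v_n^{-1}$ for each $n\in\en$;
\item each complex-linear triple automorphism fixing $x$ commutes with $v$ and with all the $v_n$.
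\end{enumerate}
\end{lemma}

\begin{proof}
Bounded Borel functions on $\Omega_x$ form a subtriple of $E_x^{**}\subset E^{**}$, in which characteristic functions of disjoint sets are orthogonal tripotents. Let $\mathbf 1$ be the constant function. If $a=\sum a_je_j$ and $b=\sum b_je_j$ are simple functions over a common partition $\mathbf 1=\sum e_j$, then, as operators on $E^{**}$,
$$L(a,b)=\sum a_j\overline{b_j}L(e_j,e_j)=L(a\overline b,\mathbf 1).$$
By uniform approximation, $L(a,b)=L(a\overline b,\mathbf 1)$ for all $a,b\in E_x$.

Let $V=C_0(\Omega_x,\er)$. For $p\in V$ let $Z(p)$ be the restriction of $2iL(p,\mathbf 1)$ to $E$. For $p,q\in V$ we have
$$\delta(ip,q)=Z(pq),\qquad\delta(p,q)=\delta(ip,iq)=0.$$
Each element of $V$ is a product of two elements of $V$, so $Z(p)\in\mathfrak k$. The operator $Z(p)$ acts on $E_x$ as the multiplication by $2ip$. Being a derivation, it satisfies
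$$[Z(p),\delta(iq_1,q_2)]=\delta(-2pq_1,q_2)+\delta(iq_1,2ipq_2)=0,\qquad q_1,q_2\in V.$$
Hence the operators $Z(p)$ commute with each other.

Define a bounded linear map $N:V\to\mathfrak k\oplus\mathfrak p$ by $N(p)=\xi_{ip}-Z(p)$. It is one-to-one. By $(A2)$,
$$\begin{aligned}
[\xi_p,N(q)]&=2\delta(p,iq)+\xi_{Z(q)p}=-2Z(pq)+2\xi_{ipq}=2N(pq),\\
[N(p),N(q)]&=\xi_{Z(q)ip}-\xi_{Z(p)iq}=0.
\end{aligned}$$
Put $w(p)=\exp N(p)$. The two identities yield
$$g_{x/n}\,w(p)\,g_{x/n}^{-1}=w(e^{2\lambda/n}p),\qquad w(p)w(q)=w(p+q).$$

Choose a nonzero $p\in V$ which vanishes for all small $\lambda$. Since $\exp$ is one-to-one near zero, after multiplying $p$ by a small constant we have $w(p)\ne\id$. Put
$$v=w(p),\qquad v_n=w\left(\frac p{e^{2\lambda/n}-1}\right).$$
Then $(i)$ and $(ii)$ hold. A complex-linear triple automorphism fixing $x$ fixes $E_x$ pointwise. So it fixes all the vector fields $N(q)$, and $(iii)$ follows.
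\end{proof}

\section{Maps respecting the symmetries}\label{sec:hom}

Throughout this section $E$ and $F$ are JB$^*$-triples. We say that $f:D_E\to D_F$ \emph{respects the symmetries} if
$$f(s_a(b))=s_{f(a)}(f(b)),\qquad a,b\in D_E.$$
Such maps are the homomorphisms of symmetric spaces in the sense of Loos \cite{Loos}, with the continuity requirement dropped. We show that this requirement is superfluous in two general situations.

Composing $f$ with a M\"obius transformation, we may assume that $f(0)=0$. We then define the \emph{associated map} $\theta:E\to F$ by
$$f(\tanh x)=\tanh\theta(x),\qquad x\in E.$$

\subsection{Reduction to local boundedness}

\begin{lemma}\label{L:theta}
Let $f$ respect the symmetries, let $f(0)=0$ and let $\theta$ be the associated map. Then for all $x,y\in E$ and $q\in\mathbb Q$
\begin{enumerate}[$(a)$]
\item $fg_x=g_{\theta(x)}f$ and $\theta(qx)=q\theta(x)$;
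\item $\theta(x\oplus y)=\theta(x)\oplus\theta(y)$;
\item $f\gamma(x,y)=\gamma(\theta(x),\theta(y))f$ and $\theta\gamma(x,y)=\gamma(\theta(x),\theta(y))\theta$.
\end{enumerate}
If $\theta$ is bounded on a neighbourhood of $0$, then it is a bounded real-linear map satisfying \eqref{eq:Lie}.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:sym}$(b)$ we have $fg_{2x}=g_{2\theta(x)}f$. Evaluating at $0$ gives $\theta(2x)=2\theta(x)$. Hence $fg_x=g_{\theta(x)}f$ for every $x$. Taking integer powers we get $\theta(nx)=n\theta(x)$ for $n\in\mathbb Z$, which proves $(a)$. Assertions $(b)$ and $(c)$ follow from $(a)$ and \eqref{eq:gyr}, since triple automorphisms commute with $\tanh$.

Assume that $\theta$ is bounded near $0$. By $(a)$ there is $C>0$ with $\norm{\theta(x)}\le C\norm x$ for all $x$. Fix $x,y\in E$ and for rational $q$ put
$$z_q=\bigl(-q(x+y)\bigr)\oplus(qx\oplus qy).$$
By Lemma~\ref{L:gyr}$(b)$, $z_q=O(|q|^3)$ as $q\to0$, so $\theta(z_q)=O(|q|^3)$. On the other hand, $(a)$, $(b)$ and the same lemma applied in $F$ give
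$$\theta(z_q)=q\bigl(\theta(x)+\theta(y)-\theta(x+y)\bigr)+O(|q|^3).$$
Hence $\theta$ is additive, and so it is bounded and real linear. Comparing the terms of order $q^2$ in $\theta\gamma(qx,qy)=\gamma(q\theta(x),q\theta(y))\theta$ we obtain \eqref{eq:Lie}.
\end{proof}

\subsection{Surjective maps}

\begin{thm}\label{T:surjective}
Let $f:D_E\to D_F$ be a surjection which respects the symmetries. Then there are $y\in F$ and a surjective real homomorphism $T:E\to F$ such that $f=g_yT$ on $D_E$. If $f$ is one-to-one, then $T$ is a real isomorphism.
\end{thm}

\begin{proof}
We may assume that $f(0)=0$. The associated map $\theta$ is surjective. By Lemma~\ref{L:gyr}$(b)$ there is $\varepsilon>0$ such that $\norm{\gamma(x,x')-\id}<1$ whenever $x,x'\in E$ have norm less than $\varepsilon$. We claim that
$$\norm x<\varepsilon\ \Rightarrow\ \norm{\theta(x)}<2.$$

Suppose that $\norm x<\varepsilon$ and $\norm{\theta(x)}\ge2$. By Lemma~\ref{L:large} and the surjectivity of $\theta$, there are $a,b,z\in E$ such that $z'=\theta(z)\ne0$ and the operator
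$$k'=\gamma\bigl(\theta(x),\gamma(\theta(a),\theta(b))\theta(x)\bigr)^2$$
satisfies $k'z'=-z'$. Put $k=\gamma(x,\gamma(a,b)x)^2$. By Lemma~\ref{L:theta}$(c)$ we have $fk=k'f$.

Gyrations are isometries, so $\norm{k-\id}<2$ and $\id+k$ is invertible. Apply the implicit function theorem at $(0,0)$ to the analytic map
$$E\times D_E\ni(u,w)\mapsto g_u(-kw)-w,$$
whose partial derivative in $w$ at that point is $-(\id+k)$. It shows that $g_us_0k$ has a fixed point whenever $u$ is small enough. Choose $n\in\en$ such that $g_{z/n}s_0k$ has a fixed point $w$. Then $f(w)$ is a fixed point of
$$h=g_{z'/n}s_0k'\in\Aut(D_F).$$
By $(A5)$, every orbit of $h$ is bounded in the Carath\'eodory distance.

However, the linear map $s_0k'$ fixes $z'$, so it commutes with $g_{z'/n}$. Therefore $h^m(0)=\tanh(mz'/n)$ and $c(0,h^m(0))=m\norm{z'}/n\to\infty$. This contradiction proves the claim.

By Lemmata~\ref{L:theta} and~\ref{L:Lie to Jordan}, $\theta$ is a real homomorphism. So it commutes with $\tanh$, and $f(\tanh x)=\theta(\tanh x)$ for all $x$. Thus $f$ is the restriction of $\theta$.
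\end{proof}

\subsection{Triples with a complete tripotent}

For the class of triples below, which contains all JBW$^*$-triples and all unital JB$^*$-algebras, no assumption on the range is needed.

\begin{thm}\label{T:complete}
Assume that $E$ has a complete tripotent. Then every map $f:D_E\to D_F$ which respects the symmetries is real analytic. More precisely, there are $y\in F$ and a bounded real-linear map $\theta:E\to F$ satisfying \eqref{eq:Lie} such that
$$f(\tanh x)=g_y(\tanh\theta(x)),\qquad x\in E.$$
\end{thm}

\begin{proof}
Assume that $f(0)=0$ and let $\theta$ be the associated map. By Lemma~\ref{L:theta} it suffices to show that $\nu(x)=\norm{\theta(x)}$ is bounded near $0$. By Lemmata~\ref{L:theta} and~\ref{L:gyr}$(a)$,
\begin{equation}\label{eq:nu}
\nu(-x)=\nu(x),\qquad\nu(x\oplus y)\le\nu(x)+\nu(y),\qquad\nu(\gamma(a,b)x)=\nu(x).
\end{equation}

Let $e$ be a complete tripotent. For $a=a_2+a_1$ with $a_j\in E_j(e)$ we have
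$$\delta(e,a)e=\J e{a_2}e-a_2-\tfrac12a_1.$$
Thus the range of $a\mapsto\delta(e,a)e$ is the sum of $E_1(e)$ and the skew-adjoint part of $E_2(e)$. It follows that the real-linear operator
$$R:E\times E\to E,\qquad R(a,b)=\delta(e,a)e+i\delta(e,b)e,$$
is surjective.

For small $r>0$ define, on a neighbourhood of $(0,0)$,
$$\Psi_r(a,b)=\bigl(\gamma(re,a)(re)\bigr)\oplus\bigl(\gamma(re,b)(ire)\bigr).$$
By Lemma~\ref{L:gyr}$(b)$ this map is analytic and its derivative at $(0,0)$ is $r^2R+O(r^3)$. Surjective operators form an open set, so we may fix $r$ for which this derivative is surjective. A continuously differentiable map between Banach spaces with surjective derivative at a point covers a neighbourhood of the image of that point \cite{Graves}. Hence the range of $\Psi_r$ contains a neighbourhood $W$ of $z=\Psi_r(0,0)$. By \eqref{eq:nu} we have $\nu\le M$ on $W$, where $M=\nu(re)+\nu(ire)$.

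If $x$ is small, then $z\oplus x\in W$. Since $x=(-z)\oplus(z\oplus x)$, we get $\nu(x)\le2M$.
\end{proof}

\section{Isomorphisms of automorphism groups}\label{sec:groups}

Let $E$ and $F$ be JB$^*$-triples. In this section we fix groups $G$ and $H$ with
$$\Aut_0(D_E)\subset G\subset\Aut_\er(D_E),\qquad\Aut_0(D_F)\subset H\subset\Aut_\er(D_F).$$
Both groups act transitively. So, by Lemma~\ref{L:sym}$(a)$, in each of them the symmetries form a single conjugacy class. The key step is to show that this class is determined by the group structure.

\begin{prop}\label{P:symmetries}
Every group isomorphism $\Phi:G\to H$ maps the set of symmetries of $D_E$ onto the set of symmetries of $D_F$.
\end{prop}

\begin{proof}
Write $s$ and $s'$ for the symmetries of $D_E$ and $D_F$ at the origin. By Lemma~\ref{L:sym}$(d)$, $\Phi(s)$ has a fixed point. Composing $\Phi$ with an inner automorphism of $H$, we may assume that
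$$\sigma=\Phi(s)$$
fixes $0$. So $\sigma$ is a real automorphism of $F$ with $\sigma^2=\id$. It is enough to prove that $\sigma=s'$, i.e., that the first of the two real subspaces
$$F_+=\ker(\sigma-\id),\qquad F_-=\ker(\sigma+\id)$$
is trivial.

Since $\sigma$ commutes with $s'$, the element
$$\tau=\Phi^{-1}(s')$$
commutes with $s$. Hence $\tau$ is a real automorphism of $E$ with $\tau^2=\id$. By Lemma~\ref{L:sym}$(b)$,
\begin{equation}\label{eq:order}
\begin{gathered}
\mbox{the product of two distinct conjugates of $\sigma$ in $H$ has infinite order,}\\
\mbox{and the same holds for $\tau$ in $G$.}
\end{gathered}
\end{equation}

\smallskip

\noindent{\tt Step 1: $\tau$ is complex linear.}

\smallskip

Let $k\in G$ be the multiplication by $i$ and put $j=\tau k\tau^{-1}$. Since $\tau$ permutes the operators $\delta(a,b)$ by conjugation, $j\in\mathcal C(E)$. By Lemma~\ref{L:centroid}$(b)$, $j$ commutes with $k$. As $j^2=k^2=-\id$, the element
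$$(k\tau k^{-1})\tau=kj^{-1}$$
has order at most two. By \eqref{eq:order} it is trivial, so $\tau$ commutes with $k$.

\smallskip

\noindent{\tt Step 2: $\delta(a,b)=0$ for $a\in F_+$ and $b\in F_-$.}

\smallskip

Put $d=\delta(a,b)$ and $p_r=\exp(rd)\in H$ for $r\in\er$. We have $\sigma d\sigma=-d$, and so
$$p_r=(p_{r/2}\,\sigma\,p_{r/2}^{-1})\,\sigma.$$
Thus $\Phi^{-1}(p_r)$ is the product of a symmetry and $s$. By Lemma~\ref{L:sym}$(b)$ there is $x_r\in E$ with $\Phi(g_{x_r})=p_r$.

Suppose that $x=x_r\ne0$ for some $r$. From $p_{r/n}^n=p_r$ we get $nx_{r/n}=x$, that is,
$$\Phi(g_{x/n})=p_{r/n},\qquad n\in\en.$$
The linear map $p_r$ commutes with $s'$, so $g_x$ commutes with $\tau$. By \eqref{eq:TgT} this means that $\tau x=x$.

Let $v$ and $v_n$ be given by Lemma~\ref{L:commutator}. By Step 1 they commute with $\tau$. So $\Phi(v)$ and $k_n=\Phi(v_n)$ commute with $s'$, and hence they are real-linear isometries of $F$. Further,
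$$\Phi(v)=p_{r/n}\,k_n\,p_{r/n}^{-1}\,k_n^{-1},\qquad n\in\en.$$
All four factors are isometries. Therefore, in the operator norm,
$$\norm{\Phi(v)-\id}\le2\norm{p_{r/n}-\id}\to0.$$
Thus $\Phi(v)=\id$, although $v\ne\id$. This contradiction shows that $p_r=\id$ for all $r$, so $d=0$.

\smallskip

\noindent{\tt Step 3: $F_+=\{0\}$.}

\smallskip

By Step 2 we have $\sigma\delta(a,b)\sigma=\delta(\sigma a,\sigma b)=\delta(a,b)$ for all $a,b\in F$. So $\sigma\in\mathcal C(F)$.

Let $h\in H$. Write $h=g_wk$, where $w\in F$ and $k\in H$ is a real automorphism. Then $k\sigma k^{-1}\in\mathcal C(F)$ as well. By Lemma~\ref{L:centroid}$(c)$ it commutes with $\sigma$, so $k\sigma k^{-1}=\sigma$ by \eqref{eq:order}.

Write $w=w_++w_-$ with $w_\pm\in F_\pm$. By Step 2 and $(A2)$, $g_w=g_{w_-}g_{w_+}$. Since $g_{w_+}$ commutes with $\sigma$, we obtain
$$h\sigma h^{-1}=g_{w_-}\sigma g_{w_-}^{-1}.$$

Now let $y\in F_+$. Then $g_y$ commutes with $\sigma$ and, by Step 2, with $g_{w_-}$. So it commutes with every conjugate of $\sigma$. Hence $\Phi^{-1}(g_y)$ commutes with every symmetry of $D_E$. By Lemma~\ref{L:sym}$(a)$ it is the identity, so $y=0$.
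\end{proof}

\begin{thm}\label{T:groups}
Let $\Phi:G\to H$ be an isomorphism of abstract groups. Then there is a unique bijection $f:D_E\to D_F$ such that
$$\Phi(h)=fhf^{-1},\qquad h\in G.$$
It has the form $f=g_yT$, where $y\in F$ and $T:E\to F$ is a real isomorphism. The restriction of $\Phi$ to $\Aut_0(D_E)$ is an isomorphism of Banach--Lie groups onto $\Aut_0(D_F)$.
\end{thm}

\begin{proof}
By Proposition~\ref{P:symmetries}, the formula $\Phi(s_a)=s_{f(a)}$ defines a bijection $f:D_E\to D_F$. For $h\in G$ and $a\in D_E$,
$$s_{f(h(a))}=\Phi(hs_ah^{-1})=\Phi(h)s_{f(a)}\Phi(h)^{-1}=s_{\Phi(h)(f(a))}.$$
Hence $fh=\Phi(h)f$. Taking for $h$ a symmetry, we see that $f$ respects the symmetries. So $f=g_yT$ by Theorem~\ref{T:surjective}.

If $f_1$ is another bijection implementing $\Phi$, then $f^{-1}f_1$ commutes with each $s_a$, and thus fixes its only fixed point $a$. The last assertion follows from Lemma~\ref{L:Aut0}.
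\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:intro}]
Apply Theorem~\ref{T:groups} to $G=\Aut(D_E)$ and $H=\Aut(D_F)$. The properties of $T$ follow from Lemma~\ref{L:Lie to Jordan}. Since the identity components are open, $\Phi$ is an isomorphism of Banach--Lie groups.
\end{proof}

\section{Consequences}\label{sec:cons}

In this section we compare the invariants considered so far and then return to tripotents.

\subsection{Complete invariants}

We first identify $\Aut_\er(D)$ with the isometry group. We claim no novelty for this fact (for isometries of bounded symmetric domains see also \cite{Hatori}). It follows from Theorem~\ref{T:surjective} by the reflection argument of \cite{Vaisala}.

\begin{lemma}\label{L:isometries}
A bijection $f:D_E\to D_F$ preserves the Carath\'eodory distance if and only if $f=g_yT$ for some $y\in F$ and a real isomorphism $T$.
\end{lemma}

\begin{proof}
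The `if' part follows from $(A5)$, \eqref{eq:TgT} and Lemma~\ref{L:gyr}$(a)$.

Conversely, let $f$ be an isometry. Fix $a,m\in D_E$ and put $b=s_m(a)$. Let $W$ be the group of surjective isometries of $D_E$ fixing $a$ and $b$. The numbers $c(h(m),m)$, $h\in W$, are bounded by $2c(a,m)$. By Lemma~\ref{L:gyr}$(a)$ we have $c(s_m(z),z)=2c(m,z)$ for each $z$. For $h\in W$, the map $\widetilde h=s_mh^{-1}s_mh$ belongs to $W$ and
$$c(\widetilde h(m),m)=c\bigl(s_m(h(m)),h(m)\bigr)=2c(h(m),m).$$
So every element of $W$ fixes $m$.

Choose $m'\in D_F$ with $s_{m'}(f(a))=f(b)$. Then $s_mf^{-1}s_{m'}f\in W$, which gives $f(m)=m'$. Hence $f$ respects the symmetries and Theorem~\ref{T:surjective} applies.
\end{proof}

\begin{thm}\label{T:equivalences}
Let $E$ and $F$ be JB$^*$-triples. The following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $\Aut_0(D_E)$ and $\Aut_0(D_F)$ are isomorphic as abstract groups.
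\item The isometry groups of $(D_E,c)$ and $(D_F,c)$ are isomorphic as abstract groups.
\item There is a bijection $D_E\to D_F$ respecting the symmetries.
\item The metric spaces $(D_E,c)$ and $(D_F,c)$ are isometric.
\item There is a real isomorphism of $E$ onto $F$.
\item $E=E_+\oplus E_-$ for orthogonal ideals $E_\pm$ such that $F$ is isomorphic to the JB$^*$-triple $E_+\oplus\overline{E_-}$.
\end{enumerate}
They hold whenever $\Aut(D_E)$ and $\Aut(D_F)$ are isomorphic as abstract groups.
\end{thm}

\begin{proof}
Lemma~\ref{L:Lie to Jordan} gives $(5)\Leftrightarrow(6)$ and Lemma~\ref{L:isometries} gives $(4)\Leftrightarrow(5)$. The implications $(4)\Rightarrow(2)$ and $(5)\Rightarrow(3)$ are clear, and $(5)\Rightarrow(1)$ is Lemma~\ref{L:Aut0}. Theorem~\ref{T:surjective} gives $(3)\Rightarrow(5)$. Finally, $(1)\Rightarrow(5)$, $(2)\Rightarrow(5)$ and the last assertion follow from Theorem~\ref{T:groups}, where for $(2)$ we use Lemma~\ref{L:isometries}.
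\end{proof}

Taking $E=F$ in Theorem~\ref{T:groups} and using Lemmata~\ref{L:Aut0} and~\ref{L:isometries}, we get the following.

\begin{cor}\label{cor:out}
Let $D$ be a bounded symmetric domain in a complex Banach space. The group of all abstract automorphisms of $\Aut_0(D)$ is the isometry group of $(D,c)$, acting by conjugation. Every abstract automorphism of that isometry group is inner.
\end{cor}

For algebras the conjugation disappears from the invariant.

\begin{cor}\label{cor:algebras}
Let $A$ and $B$ be JB$^*$-algebras. Then $\Aut(D_A)$ and $\Aut(D_B)$ are isomorphic as abstract groups if and only if $D_A$ and $D_B$ are biholomorphic. If $A$ and $B$ are C$^*$-algebras, this happens if and only if they are Jordan $*$-isomorphic.
\end{cor}

\begin{proof}
Assume that the groups are isomorphic and take $T$ and $A=A_+\oplus A_-$ from Theorem~\ref{T:intro}. Ideals are self-adjoint, and the involution is a conjugate linear triple automorphism of $A_-$. So $x_++x_-\mapsto T(x_++x_-^*)$ is a complex-linear triple isomorphism, hence a linear isometry, of $A$ onto $B$. Linearly isometric C$^*$-algebras are Jordan $*$-isomorphic by \cite{PS}. The converse implications are obvious.
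\end{proof}

\subsection{Order type relations on tripotents}

Let $u,e$ be tripotents. Following \cite{HKP}, we write
\begin{itemize}
\item $u\le e$ if $e-u$ is a tripotent orthogonal to $u$, and $u\le_2e$ if $u\in E_2(e)$;
\item $u\le_he$ if $u=\J eue$;
\item $u\le_ne$ if $u\le_2e$ and $\J uue$ is a tripotent;
\item $u\le_re$ if $u\le e$ or $-u\le e$;
\item $u\le_ce$ (resp. $u\le_{hc}e$) if $\alpha u\le e$ (resp. $\alpha u\le_he$) for some complex unit $\alpha$.
\end{itemize}
An additional subscript $t$ denotes the transitive hull. The next observation is the one mentioned in the introduction.

\begin{prop}\label{P:leh}
Let $u,e$ be tripotents in a JB$^*$-triple. Then $u\le_he$ if and only if $u\le_2e$ and the one-parameter groups $(g_{ru})_{r\in\er}$ and $(g_{re})_{r\in\er}$ commute with each other.
\end{prop}

\begin{proof}
By $(A2)$, the two groups commute if and only if $L(u,e)=L(e,u)$. If this holds and $u\le_2e$, then $u=L(u,e)e=L(e,u)e=\J eue$.

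Conversely, let $u\le_he$. By \cite[Proposition 2.3]{HKP} we have $u\le_2e$ and $u=v-w$ for tripotents $v,w\le e$. Then $L(v,e)=L(v,v)=L(e,v)$, and likewise for $w$.
\end{proof}

In the setting of Theorem~\ref{T:groups}, we may compose $\Phi$ with an inner automorphism to achieve $\Phi(s_0)=s_0$. The relations can then be read off from the group.

\begin{cor}\label{cor:relations}
Let $\Phi:G\to H$ be as in Theorem~\ref{T:groups} and assume that $\Phi(s_0)=s_0$. Then the formula $\Phi(g_x)=g_{Tx}$ defines a bijection $T:E\to F$. It maps the tripotents of $E$ onto the tripotents of $F$ and preserves, in both directions, the relations
$$\le,\ \le_r,\ \le_h,\ \le_n,\ \le_2,\ \le_{h,t},\ \le_{n,t}.$$
If $E$ is not the direct sum of two nonzero orthogonal ideals, then $T$ also preserves $\le_c$, $\le_{hc}$ and $\le_{hc,t}$.
\end{cor}

\begin{proof}
The map $f$ from Theorem~\ref{T:groups} fixes $0$, so it is a real isomorphism $T$, and $\Phi(g_x)=g_{Tx}$ by \eqref{eq:TgT}. The relations in the first list are defined in terms of the real-linear structure and the triple product. Under the additional assumption, $T$ is linear or conjugate linear by Lemma~\ref{L:Lie to Jordan}.
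\end{proof}

The additional assumption cannot be omitted.

\begin{example}
Let $E=\ce\oplus_\infty\ce$ and $T(z,w)=(z,\overline w)$. By Lemma~\ref{L:Aut0}, $T$ induces an automorphism of $\Aut_0(D_E)$. Put $\omega=e^{i\pi/3}$. Then $(\omega,\omega)\le_c(1,1)$. However, $(\omega,\overline\omega)\not\le_{hc,t}(1,1)$. Indeed, along a chain of $\le_{hc}$ formed by tripotents with nonzero coordinates, the ratio of the two coordinates can change only by a sign.
\end{example}

\section{Final overview and open problems}

We have considered two structures attached to a JB$^*$-triple $E$, neither of which involves a norm, a topology or a linear structure. One is the group $\Aut_0(D_E)$. The other is the set $D_E$ with the operation $(a,b)\mapsto s_a(b)$. Each of them determines $E$ up to a real isomorphism (Theorem~\ref{T:equivalences}), and all their isomorphisms come from real isomorphisms and M\"obius transformations (Theorems~\ref{T:groups} and~\ref{T:surjective}). Real isomorphisms cannot be replaced by complex ones, since every real isomorphism induces an isomorphism of both structures.

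The group recovers the domain as a conjugacy class of involutions (Proposition~\ref{P:symmetries}). With it, it recovers the tripotents and those relations from \cite{HKP} which do not involve complex scalars (Corollary~\ref{cor:relations}). The questions of \cite{HKP} on the lengths of chains are of a different nature and are not addressed here.

For maps which are not bijective our results are less complete. Theorem~\ref{T:complete} needs a complete tripotent, and the proof of Proposition~\ref{P:symmetries} uses both $\Phi$ and its inverse, as well as the presence of the symmetries in the groups. This leaves the following problems.

\begin{question}\ 
\begin{enumerate}[$(1)$]
\item Let $E$ and $F$ be arbitrary JB$^*$-triples. Is every map $D_E\to D_F$ which respects the symmetries continuous?
\item Does every surjective group homomorphism $\Aut_0(D_E)\to\Aut_0(D_F)$ map symmetries to symmetries? If so, Theorem~\ref{T:surjective} describes all such homomorphisms.
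\item Does Theorem~\ref{T:groups} have an analogue for the groups generated by the M\"obius transformations alone, which need not contain any symmetry?
\end{enumerate}
\end{question}

\end{document}
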